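\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\D}{\mathsf{D}}

\begin{document}

\title{Zero-Sum Subsequences of Length Divisible by the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite abelian group $G$ of exponent $n$, let $\s_{n\NN}(G)$ be the least length that forces a sequence over $G$ to have a nonempty zero-sum subsequence of length divisible by $n$. For $p$-groups and for groups of rank at most two, this invariant equals $\D(G)+n-1$, where $\D(G)$ is the Davenport constant. We show that the formula is false in general. For even $n$, it holds for all groups of exponent $n$ if and only if $n$ is a power of $2$, and otherwise its error is unbounded. We also disprove a conjecture of Zhao on zero-sum subsequences of bounded length.
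\end{abstract}

\section{Introduction}

All groups in this paper are finite, abelian, and written additively. We write $C_n$ for the cyclic group of order $n$. If
\[G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}\quad\text{with}\quad 1<n_1\mid\cdots\mid n_r,\]
then $G$ has \emph{rank} $r$ and \emph{exponent} $\exp(G)=n_r$, and we put $\D^*(G)=1+\sum_{i=1}^r(n_i-1)$.

A \emph{sequence} over $G$ is a finite unordered list $S=g_1\cdot\ldots\cdot g_N$ of elements of $G$, not necessarily distinct. Its length is $|S|=N$. We write $ST$ for the concatenation of two sequences and $g^k$ for $k$ copies of $g$. A sequence is \emph{zero-sum} if its terms add up to $0$, and \emph{zero-sum free} if none of its nonempty subsequences is zero-sum. Let $\NN$ be the set of positive integers.

\begin{defn}
Given $L\subseteq\NN$, we denote by $\s_L(G)$ the least $N$ for which each sequence of $N$ elements of $G$ has a zero-sum subsequence whose length belongs to $L$.
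\end{defn}

Three choices of $L$ will concern us.
\begin{itemize}
\item $L=\NN$ gives the \emph{Davenport constant} $\D(G)$.
\item $L=n\NN$ gives the invariant $\s_{n\NN}(G)$. The classical case is $n=\exp(G)$, where it is a relaxation of the Erd\H{o}s--Ginzburg--Ziv constant $\s_{\{n\}}(G)$.
\item $L=[1,k]$, with $k\ge\exp(G)$, gives the invariant $\s_{\le k}(G)$.
\end{itemize}

The invariant $\s_{n\NN}(G)$ is used in bounding Erd\H{o}s--Ginzburg--Ziv constants and in the theory of non-unique factorizations; see \cite{survey,GGS}. The basic result about it is the following.

\begin{thm}[Gao, Geroldinger, {\cite[Theorem~6.7]{survey}}]
\label{thm:known}
If $\exp(G)=n$, then
\[\D(G)+n-1\le \s_{n\NN}(G)\le \D(G\oplus C_n).\]
The first inequality is an equality if $G$ is a $p$-group or has rank at most two.
\end{thm}

The lower bound comes from adjoining $n-1$ zeros to a zero-sum free sequence. The theorem leaves open whether anything better is ever possible.

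\begin{ques}
\label{q:main}
Does every group $G$ of exponent $n$ satisfy
\begin{equation}
\label{eq:formula}
\s_{n\NN}(G)=\D(G)+n-1\,?
\end{equation}
\end{ques}

There is a fair amount of evidence in favor of \eqref{eq:formula}. By Gao's theorem $\s_{\{|G|\}}(G)=\D(G)+|G|-1$ \cite{Gao}, adjoining zeros is optimal in every group when the required length is $|G|$. Geroldinger, Grynkiewicz, and Schmid \cite{GGS} established \eqref{eq:formula} for further groups of higher rank. More recently, Gao, Geroldinger, Wang, and Zeng \cite[Theorem~1.2]{GGWZ} proved that $\D(C_n^r)=r(n-1)+1$ whenever $n$ is large in terms of $r$. With Theorem~\ref{thm:known}, this gives \eqref{eq:formula} for $C_n^r$ when $r$ is fixed and $n$ is large. The same authors disproved a related conjecture of Girard on the residues of the lengths of zero-sum subsequences. To our knowledge, however, no group violating \eqref{eq:formula} has been found.

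We answer Question~\ref{q:main} in the negative, and we determine all the even exponents for which \eqref{eq:formula} always holds. For a group $G$ of exponent $n$, write
\[\Delta(G)=\s_{n\NN}(G)-\D(G)-n+1\ge 0.\]

\begin{thm}
\label{thm:main}
Let $n$ be even. Then \eqref{eq:formula} holds for every group of exponent $n$ if and only if $n$ is a power of $2$. Moreover, if $n$ is not a power of $2$ and $M\in\NN$, then
\[\Delta(C_2^r\oplus C_n)\ge M\]
for all but $O_{n,M}(R/\log R)$ of the integers $r\in[0,R]$.
\end{thm}

The Davenport constants of these groups are not known, so the proof has to work around them. We enlarge an arbitrary zero-sum free sequence by a block built from a simplex code. Such blocks were used by Mazur \cite{Mazur} and Liu \cite{Liu1,Liu2} to bound Davenport constants from below. If $\Delta$ were bounded, the enlargement could be repeated, and $\D(C_2^r\oplus C_n)-r$ would grow linearly in $r$. This is ruled out by a known bound for matching vector families.

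When $n$ is twice an odd prime power, we find $\Delta$ up to an additive constant by elementary means (Theorem~\ref{thm:ext}). We also obtain the explicit counterexample $C_2^{21}\oplus C_6$. Odd exponents that are not prime powers remain open.

Our second result concerns a similar prediction for $\s_{\le k}(G)$.

\begin{conj}[Zhao, {\cite[Conjecture~6.1]{Zhao}}]
\label{conj:zhao}
Let $G$ have rank at least two and satisfy $\D(G)=\D^*(G)$. If $k\in[\exp(G),\D(G)]$ and $k\ge(\D(G)+1)/2$, then
\[\s_{\le k}(G)\le 2\D(G)-k.\]
\end{conj}

A short construction shows that this fails for infinitely many $p$-groups of rank four, for every prime $p$. It continues to fail if the threshold $(\D(G)+1)/2$ is raised to $c\,\D(G)$ for any constant $c<2/3$.

Section~\ref{sec:tools} collects the results that we quote, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:ext} contains the sharper estimate and the explicit example. Conjecture~\ref{conj:zhao} is treated in Section~\ref{sec:zhao}, and Section~\ref{sec:odd} gives a partial result for odd exponents.

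\section{Background and Tools}
\label{sec:tools}

For $p$-groups we use Olson's theorem, together with the group algebra identity that underlies it. We write $X^h$ for the basis element of $\FF_p[H]$ corresponding to $h\in H$.

\begin{thm}[Olson, \cite{Olson}]
\label{thm:olson}
Let $H$ be a $p$-group. Then $\D(H)=\D^*(H)$, and
\[(X^{h_1}-1)\cdots(X^{h_k}-1)=0\quad\text{in }\FF_p[H]\]
whenever $k\ge\D(H)$ and $h_1,\dots,h_k\in H$.
\end{thm}

A \emph{matching vector family} of size $t$ in $(\ZZ/n\ZZ)^k$ consists of vectors $u_1,\dots,u_t$ and $w_1,\dots,w_t$ such that $\langle u_i,w_j\rangle=0$ in $\ZZ/n\ZZ$ if and only if $i=j$.

\begin{thm}[Bhowmick, Dvir, Lovett, \cite{BDL}; Gowers, Green, Manners, Tao, \cite{GGMT}]
\label{thm:mv}
For every $n\ge2$ there is a constant $c_n$ such that, for all $k\ge2$, every matching vector family in $(\ZZ/n\ZZ)^k$ has size at most $2^{c_nk/\log k}$.
\end{thm}

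In \cite{BDL} this bound is deduced from the polynomial Freiman--Ruzsa conjecture over $\ZZ/n\ZZ$. That conjecture is proved in \cite{GGMT}, so the bound is unconditional.

Lastly, we need sequences whose nonempty zero-sum subsequences all have the same length. They are called non-dispersive in \cite{Liu1}. The following example is standard.

\begin{lem}
\label{lem:simplex}
For each $b\in\NN$ there is a sequence $U_b$ of length $2^b-1$ over $C_2^{2^b-1-b}$ whose nonempty zero-sum subsequences all have length $2^{b-1}$.
\end{lem}
\begin{proof}
Let $E=\FF_2^b\setminus\{0\}$, and let $W\subseteq\FF_2^E$ consist of the restrictions to $E$ of the linear forms on $\FF_2^b$. Then $\dim W=b$, and each nonzero element of $W$ takes the value $1$ exactly $2^{b-1}$ times. Let $U_b$ consist of the images of the standard basis vectors in $\FF_2^E/W$. A subsequence is zero-sum precisely when its indicator vector lies in $W$.
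\end{proof}

\section{Proof of the Main Result}
\label{sec:main}

\subsection{Two Estimates}

The first estimate says that in a direct sum, the congruence condition can be used on one summand alone.

\begin{lem}
\label{lem:sum}
For all groups $G,P$ and all $n\in\NN$,
\[\s_{n\NN}(G\oplus P)\ge \D(G)+\s_{n\NN}(P)-1.\]
\end{lem}
\begin{proof}
Let $T$ be a zero-sum free sequence of length $\D(G)-1$ over $G$. Let $U$ be a sequence of length $\s_{n\NN}(P)-1$ over $P$ with no zero-sum subsequence of length in $n\NN$. View $TU$ as a sequence over $G\oplus P$. Projecting to $G$ shows that a zero-sum subsequence of $TU$ uses no term of $T$. It is therefore a subsequence of $U$, and its length is not in $n\NN$.
\end{proof}

For $n=1$ this is the familiar inequality $\D(G\oplus P)\ge\D(G)+\D(P)-1$.

The second estimate is an upper bound for the Davenport constant. Brakensiek, Gopi, and Guruswami \cite[Proposition~4.23]{BGG} used matching vector families in the same way to bound the sparsity of polynomials representing the OR function.

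\begin{lem}
\label{lem:sublinear}
For fixed $n\ge2$ and $r\to\infty$, we have $\D(C_2^r\oplus C_n)=r+O_n(r/\log r)$.
\end{lem}
\begin{proof}
Let $N=\D(C_2^r\oplus C_n)-1\ge r$, and take a zero-sum free sequence with terms $(v_j,a_j)\in\FF_2^r\oplus\ZZ/n\ZZ$ for $1\le j\le N$. The space
\[W=\Big\{x\in\FF_2^N:\sum_{j=1}^N x_jv_j=0\Big\}\]
has at least $2^{N-r}$ elements. Regard them as integer vectors with entries $0$ and $1$. For $x,y\in W$, define vectors in $(\ZZ/n\ZZ)^{N+1}$ by
\[u_x=(x_1,\dots,x_N,1),\qquad w_y=\Big(a_1(1-2y_1),\dots,a_N(1-2y_N),\sum_{j=1}^Na_jy_j\Big).\]
Then
\[\langle u_x,w_y\rangle=\sum_{j=1}^Na_j(x_j+y_j-2x_jy_j)=\sum_{j\in J}a_j,\qquad\text{where } J=\{j:x_j\ne y_j\}.\]
Since $W$ is a subspace, $\sum_{j\in J}v_j=0$. The sequence is zero-sum free, so $\sum_{j\in J}a_j$ vanishes if and only if $J$ is empty, that is, if and only if $x=y$. We have thus found a matching vector family of size $|W|$, and Theorem~\ref{thm:mv} gives
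\[N-r\le \frac{c_n(N+1)}{\log(N+1)}.\]
For large $r$ the right side is at most $N/2$. Hence $r\le N\le2r$, and the same inequality now gives $N-r=O_n(r/\log r)$.
\end{proof}

\subsection{Main Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n$ is a power of $2$, then every group of exponent $n$ is a $2$-group, and Theorem~\ref{thm:known} applies.

Suppose that $n$ is even and not a power of $2$. For $r\ge0$, put
\[G_r=C_2^r\oplus C_n,\qquad e(r)=\D(G_r)-r.\]
Each $G_r$ has exponent $n$. The function $e$ takes positive integer values, and it is nondecreasing because $\D(G_{r+1})\ge\D(G_r)+1$.

Given $M$, let $b=M+n-1$ and $a=2^b-1-b$. The sequence $U_b$ has length $a+b$, and $n$ does not divide $2^{b-1}$. So Lemma~\ref{lem:simplex} shows that $\s_{n\NN}(C_2^a)\ge a+b+1$. For $r\ge a$ we have $G_r\cong G_{r-a}\oplus C_2^a$, and Lemma~\ref{lem:sum} yields
\[\s_{n\NN}(G_r)\ge \D(G_{r-a})+a+b=r+e(r-a)+b.\]
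Subtracting $\D(G_r)+n-1=r+e(r)+n-1$, we obtain
\[\Delta(G_r)\ge M-\big(e(r)-e(r-a)\big).\]

Consequently, if $r\ge a$ and $\Delta(G_r)<M$, then $e(r)-e(r-a)\ge1$. The number of $r\in[0,R]$ with $\Delta(G_r)<M$ is therefore at most
\[a+\sum_{r=a}^R\big(e(r)-e(r-a)\big)\le a+a\,e(R),\]
since the sum telescopes along each residue class modulo $a$. By Lemma~\ref{lem:sublinear}, this is $O_{n,M}(R/\log R)$. The case $M=1$ shows in particular that \eqref{eq:formula} fails for some group of exponent $n$.
\end{proof}

\section{Extension to \texorpdfstring{$H\oplus C_2^r$}{H+C2r}}
\label{sec:ext}

If the odd part of the group is a $p$-group and the $2$-part is elementary, then \eqref{eq:formula} fails for all large $r$, and we can say by how much. Theorem~\ref{thm:mv} is not used in this section.

\begin{thm}
\label{thm:ext}
Let $p$ be an odd prime, let $H$ be a $p$-group of exponent $q>1$, and let $n=2q$. Then, for $r\ge1$,
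\[\s_{n\NN}(H\oplus C_2^r)=r+(\D(H)+q-2)\log_2r+O_H(1)\]
and
\[\Delta(H\oplus C_2^r)=(q-1)\log_2r+O_H(1).\]
\end{thm}

The corresponding estimate for the Davenport constant,
\begin{equation}
\label{eq:liu}
\D(H\oplus C_2^r)=r+(\D(H)-1)\log_2r+O_H(1),
\end{equation}
is due to Liu \cite{Liu2}; see also \cite{Mazur}. We need an explicit form of its upper bound, so we include a proof.

\begin{lem}
\label{lem:sparse}
Let $p$ be an odd prime and let $H$ be a $p$-group. If there is a zero-sum free sequence of length $N$ over $H\oplus C_2^r$, then
\[2^{N-r}\le\sum_{i=0}^{\D(H)-1}\binom Ni.\]
\end{lem}
\begin{proof}
Let the terms be $(h_j,v_j)$, and define $W\subseteq\FF_2^N$ from the $v_j$ as in Lemma~\ref{lem:sublinear}. For $x\in\{0,1\}^N$, let $f(x)\in\FF_p$ be the coefficient of $X^0$ in
\[X^{\sum_jx_jh_j}=\prod_{j=1}^N\big(1+x_j(X^{h_j}-1)\big).\]
By Theorem~\ref{thm:olson}, $f$ is a multilinear polynomial of degree at most $\D(H)-1$. As $p$ is odd, we may substitute $x_j=(1-(-1)^{x_j})/2$. This expresses the restriction of $f$ to $W$ as an $\FF_p$-linear combination of at most $\sum_{i<\D(H)}\binom Ni$ characters $W\to\{\pm1\}$.

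Since the sequence is zero-sum free, this restriction is $1$ at the origin and $0$ elsewhere. It therefore equals $|W|^{-1}$ times the sum of all $|W|$ characters of $W$. These characters are linearly independent over $\FF_p$, so all of them must occur. The claim follows from $|W|\ge2^{N-r}$.
\end{proof}

For the lower bounds we use the following construction. Given $h_1,\dots,h_t\in H$ and $b_1,\dots,b_t\in\NN$, place $U_{b_1},\dots,U_{b_t}$ in independent summands of an elementary $2$-group, and give every term of $U_{b_i}$ the $H$-coordinate $h_i$. The result is a sequence $S$ over $H\oplus C_2^\rho$, where
\[\rho=\sum_{i=1}^t(2^{b_i}-1-b_i),\qquad |S|=\rho+\sum_{i=1}^tb_i.\]
By Lemma~\ref{lem:simplex}, a nonempty zero-sum subsequence $T$ of $S$ takes either no terms or exactly $2^{b_i-1}$ terms from the $i$th block. So there is a nonempty set $I\subseteq[1,t]$ with
\begin{equation}
\label{eq:blocks}
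\sum_{i\in I}2^{b_i-1}h_i=0\qquad\text{and}\qquad |T|=\sum_{i\in I}2^{b_i-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We may assume that $r$ is large. Given $h_1,\dots,h_t$, take every $b_i$ equal to $b=\lfloor\log_2(r/t)\rfloor$, so that $\rho\le r$. Adjoin to $S$ a basis of a further summand $C_2^{r-\rho}$. This creates no new zero-sum subsequences, and gives a sequence of length $r+tb$ over $H\oplus C_2^r$. As $|H|$ is odd, \eqref{eq:blocks} becomes $\sum_{i\in I}h_i=0$ and $|T|=2^{b-1}|I|$.

First let $h_1\cdot\ldots\cdot h_t$ be zero-sum free with $t=\D(H)-1$. Then no such $I$ exists, which proves the lower bound in \eqref{eq:liu}. The upper bound follows from Lemma~\ref{lem:sparse}, since that lemma gives $N\le r+(\D(H)-1)\log_2(N+1)$, and hence also $N=O_H(r)$.

Now append $q-1$ zeros to the list of the $h_i$, so that $t=\D(H)+q-2$. Then $I$ can only index the appended zeros, so $1\le|I|\le q-1$ and $q$ does not divide $|T|$. Therefore
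\[\s_{n\NN}(H\oplus C_2^r)>r+tb=r+t\log_2r+O_H(1).\]
In the other direction, Theorem~\ref{thm:known} and \eqref{eq:liu}, applied to the $p$-group $H\oplus C_q$, give
\[\s_{n\NN}(H\oplus C_2^r)\le\D(H\oplus C_q\oplus C_2^{r+1})=r+t\log_2r+O_H(1).\]
This proves the first assertion. Subtracting \eqref{eq:liu} proves the second.
\end{proof}

For these groups, then, it is the upper bound in Theorem~\ref{thm:known} that is accurate up to a constant. The same two tools give a counterexample that can be checked by hand.

\begin{prop}
\label{prop:example}
The group $G=C_2^{21}\oplus C_6$ satisfies $\D(G)\le31$ and $\s_{6\NN}(G)\ge37$. In particular, it violates \eqref{eq:formula}.
\end{prop}
\begin{proof}
We have $G\cong C_3\oplus C_2^{22}$. By Lemma~\ref{lem:sparse}, a zero-sum free sequence of length $31$ would give $512\le1+31+465=497$. So $\D(G)\le31$.

Apply the construction above with $H=\ZZ/3\ZZ$ and
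\[(h_1,h_2,h_3,h_4)=(0,0,1,2),\qquad (b_1,b_2,b_3,b_4)=(3,3,3,4).\]
It gives a sequence $S$ of length $36$ over $C_3\oplus C_2^{23}$. The numbers $2^{b_i-1}$ are $4,4,4,8$, so the length in \eqref{eq:blocks} is divisible by $3$ only if $I=\{1,2,3\}$ or $I=\{i,4\}$ with $i\le3$. The first sum in \eqref{eq:blocks} is then $1$ or $h_i+1$ respectively, which is nonzero in $H$. Thus $S$ has no zero-sum subsequence of length in $3\NN$.

The group $C_2^{23}$ arises here as the quotient of $\FF_2^{36}$ by a subspace of vectors of even weight. The sum of the coordinates therefore descends to a linear form on $C_2^{23}$ that equals $1$ on every term of $S$. Choose a basis in which this form is the last coordinate, and delete that coordinate. For subsequences of even length, the deletion has no effect on being zero-sum. We obtain a sequence of length $36$ over $G$ with no zero-sum subsequence of length in $6\NN$.
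\end{proof}

\section{Zero-Sum Subsequences of Bounded Length}
\label{sec:zhao}

In the last proof we removed a constant coordinate. Adding one forces all zero-sum subsequences to have length divisible by $n$. Combined with Harborth's doubling construction \cite{Harborth}, this disproves Conjecture~\ref{conj:zhao}.

\begin{thm}
\label{thm:zhao}
Let $n$ be a power of a prime $p$, and let $H$ be a nontrivial $p$-group with $\D(H)\le n$. Then $G=H\oplus C_n^3$ and $k=2n-1$ satisfy the hypotheses of Conjecture~\ref{conj:zhao}, but
\[\s_{\le k}(G)\ge 2\D(G)-k+2(\D(H)-1).\]
\end{thm}
\begin{proof}
Put $h=\D(H)-1$, so that $1\le h\le n-1$. We have $\exp(G)=n$, and $\D(G)=\D^*(G)=3n+h-2$ by Theorem~\ref{thm:olson}. Hence $n\le k\le\D(G)$ and $2k\ge\D(G)+1$.

Let $T$ be a zero-sum free sequence of length $h$ over $H$. Then $R=0^{n-1}T$ has no zero-sum subsequence of length $n$. Let $S$ consist of the elements $(g,x,y,1)$, where $g$ runs over the terms of $R$ and $x,y\in\{0,1\}$.

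Suppose that $S$ has a nonempty zero-sum subsequence of length at most $2n-1$. By the last coordinate, its length is exactly $n$. A sum of $n$ zeros and ones is divisible by $n$ only if they are all equal, so $x$ and $y$ are constant on the subsequence. Its $H$-coordinates then form a zero-sum subsequence of $R$ of length $n$, a contradiction. Therefore
\[\s_{\le k}(G)\ge|S|+1=4n+4h-3=2\D(G)-k+2h.\qedhere\]
\end{proof}

With $H=C_p$ and $n\to\infty$, these groups have rank four and $k/\D(G)\to2/3$, as claimed in the introduction.

\section{Towards Odd Exponents}
\label{sec:odd}

We do not know whether \eqref{eq:formula} can fail for a group of odd order. All the steps in the proof of Theorem~\ref{thm:main} carry over except Lemma~\ref{lem:sublinear}, and they leave the following alternative.

\begin{prop}
\label{prop:odd}
Let $p$ be an odd prime, let $n$ be a multiple of $p$ that is not a power of $p$, and let $G_r=C_p^r\oplus C_n$. Then either $\Delta(G_r)$ is unbounded, or there is a constant $c>0$ such that $\D(G_r)\ge(p-1+c)r$ for all $r$.
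\end{prop}
\begin{proof}
We first need an analogue of Lemma~\ref{lem:simplex}; compare \cite{Liu1}. For $b\in\NN$, let $E$ contain one nonzero vector from each line through the origin in $\FF_p^b$. Let $W\subseteq\FF_p^E\oplus\FF_p^E$ consist of the pairs $(\lambda|_E,-\lambda|_E)$, where $\lambda$ is a linear form on $\FF_p^b$. The quotient by $W$ is $C_p^a$ with $a=2|E|-b$. Let $U$ consist of $p-1$ copies of the image of each standard basis vector, so that $|U|=(p-1)(a+b)$.

The multiplicities in a nonempty zero-sum subsequence of $U$ are the least nonnegative residues of the entries of a nonzero element of $W$. A nonzero form $\lambda$ is nonzero at exactly $p^{b-1}$ points of $E$, and at each of them the residues of $\lambda$ and $-\lambda$ add up to $p$. So the subsequence has length $p^b$, which is not divisible by $n$.

Put $e(r)=\D(G_r)-(p-1)r\ge1$. For $r\ge a$, Lemma~\ref{lem:sum} now gives
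\[\Delta(G_r)\ge(p-1)b-n+1-\big(e(r)-e(r-a)\big).\]
If $\Delta(G_r)\le M$ for all $r$, choose $b$ with $(p-1)b\ge M+n$. Then $e(r)\ge e(r-a)+1$ for all $r\ge a$, and so $e(r)\ge r/a$ for all $r$.
\end{proof}

The proof of Lemma~\ref{lem:sublinear} relies on the fact that the zero-sum index sets of a sequence over $C_2^r$ are closed under symmetric difference, and we have no substitute for this when $p$ is odd. We nevertheless expect the conclusion to persist.

\begin{conj}
For every odd prime $p$ and every $n\ge2$, we have $\D(C_p^r\oplus C_n)=(p-1)r+o(r)$ as $r\to\infty$.
\end{conj}

Together with Theorem~\ref{thm:main} and Proposition~\ref{prop:odd}, this would show that \eqref{eq:formula} holds for all groups of exponent $n\ge2$ exactly when $n$ is a prime power.

\end{document}
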